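# A short proof of the Friedlander–Negron theorem on supports for Drinfeld doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Drinfeld double of a Frobenius kernel in a smooth group with a quasi-logarithm, Friedlander and Negron proved the tensor product property, classified the thick tensor ideals, and computed the Balmer spectrum. We prove all three results in about a page, under the same hypotheses. The double has a second, cocommutative coproduct, and the two tensor products agree whenever one factor is simple. This forces them to have the same ideals, the same supports and the same primes. The method also recovers their results on π-points and answers their question about infinite-dimensional modules.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$, and let $\mathbb G$ be a smooth affine algebraic group over $k$ with Lie algebra $\mathfrak g$. Assume that $\mathbb G$ has a *quasi-logarithm*. This is a morphism of schemes $\ell:\mathbb G\to\mathfrak g$ that is equivariant for the adjoint actions and satisfies $\ell(1)=0$ and $d\ell_1=\mathrm{id}$. Examples include $\mathrm{GL}_n$ and, in very good characteristic, split semisimple groups and their Borel subgroups [FN, §4].

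Fix $r\ge1$. Let $G=\mathbb G_{(r)}$ be the $r$-th Frobenius kernel, $\mathcal O$ its coordinate algebra, and $kG=\mathcal O^*$ its group algebra. The *Drinfeld double* is the smash product
$$D=\mathcal O\,\#\,kG$$
for the adjoint action. Its coproduct $\Delta$ makes $\mathcal O$ and $kG$ Hopf subalgebras. The resulting tensor product $\otimes$ of $D$-modules is braided.

Put $H=\operatorname{Ext}^*_D(k,k)$ and $X=\operatorname{Proj}H$. For a finite-dimensional module $V$, let $I(V)$ be the kernel of the ring map $-\otimes V:H\to\operatorname{Ext}_D^*(V,V)$. The *cohomological support* of $V$ is
$$\operatorname{supp}V=\{x\in X: x\supseteq I(V)\}.$$
This is also the support of the sheaf $\operatorname{Ext}^*_D(V,V)^\sim$, since a ring vanishes exactly when its unit does.

Let $\operatorname{stab}D$ be the stable category of finite-dimensional modules. A *thick ideal* is a thick subcategory closed under tensoring with all objects. We write $\langle V\rangle$ for the thick ideal generated by $V$. A proper thick ideal is *prime* if it contains $V\otimes W$ only when it contains $V$ or $W$. The primes are the points of Balmer's spectrum [B1].

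**Theorem A** ([FN, Theorems 6.11, 8.1, 8.2]).

**(a)** *For all finite-dimensional $D$-modules $V$ and $W$,*
$$\operatorname{supp}(V\otimes W)=\operatorname{supp}V\cap\operatorname{supp}W.$$

**(b)** *The map $\Theta\mapsto\mathcal K_\Theta=\{V:\operatorname{supp}V\subseteq\Theta\}$ is an order-preserving bijection from the specialization closed subsets of $X$ to the thick ideals of $\operatorname{stab}D$. Its inverse is $\mathcal K\mapsto\bigcup_{V\in\mathcal K}\operatorname{supp}V$.*

**(c)** *The map $x\mapsto\{V:x\notin\operatorname{supp}V\}$ underlies an isomorphism of locally ringed spaces $X\cong\operatorname{Spec}(\operatorname{stab}D)$.*

### Previous work

To my knowledge, the proof in [FN] is the only one in this generality. Negron and Pevtsova [NP] treat doubles of height-one Borel subgroups by hypersurface support. Friedlander [F] treats certain extended doubles, and Vashaw [V] treats other Drinfeld centers.

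Friedlander and Negron identify $D$, as an algebra, with the group algebra of an infinitesimal group scheme $\Sigma$. The difficulty is that this identification does not preserve tensor products. They overcome it in four stages:

1. They construct a family of local Hopf subalgebras over all field extensions, and prove that it detects projectivity and reconstructs supports.
2. On each of these subalgebras they change the coproduct, and then use the classification of thick ideals for finite group schemes together with Carlson modules.
3. They glue the local results using the Suslin–Friedlander–Bendel theory of $\Sigma$. This gives (a).
4. They build a support theory for infinite-dimensional $D$-modules from local cohomology functors, and prove a second tensor product theorem for it. This gives (b) and (c).

### What is new

We change the coproduct once, on $D$ itself, and this replaces all four stages. The new observation is identity (1) below: the two tensor products agree when one factor is simple. Part (b) then follows by induction on composition series, and (a) and (c) are formal.

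We quote only the classification theorem for finite group schemes, which [FN] also quotes, and its standard corollary on spectra. We assume no result about doubles beyond the existence of the braiding, not even finite generation of their cohomology.

Several ingredients are known, and we reprove them. The group scheme $\Sigma$ comes from [FN, §5], and the description of the simple $D$-modules from [FN0, Proposition 5.5]. Testing ideals and supports on simple modules is standard. Changing the coproduct on a *local* algebra goes back to Avrunin and Scott [AS]; see also [Bl]. Identity (3) is standard tensor triangular geometry; compare [B1, §4].

Section 3 contains the whole proof of Theorem A. Sections 4 and 5 are supplements. Section 4 recovers the π-point theorems in the appendix of [FN]. Section 5 proves a new result: π-support extends to all $D$-modules, classifies the localizing ideals, and has the tensor product property. This answers [FN, Question A.18(3)] for these doubles.

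## 2. The quoted theorem

Let $\Gamma$ be a finite group scheme over a field of characteristic $p$. The definitions of Section 1 make sense for its group algebra, which is a cocommutative Hopf algebra.

**(G1)** *Statement (b) holds for the group algebra of $\Gamma$.*

This is [FP, Theorem 6.3], with a correction to the proof in [BIKP]. It is quoted as Theorem 6.5 in [FN].

**(G2)** *Statement (c) holds for the group algebra of $\Gamma$.*

See [B1, Theorem 6.3(b)] and [FP, Theorem 7.5]. It is also a formal consequence of (G1), by [B1, Theorem 5.2] and [B2, Proposition 6.11]. These are the two results that [FN] uses to pass from (b) to (c).

## 3. Proof of Theorem A

### Step 1. A cocommutative coproduct on $D$

Let $\mathfrak m$ be the augmentation ideal of $\mathcal O$, and let $d=\dim\mathfrak g$. Every $f\in\mathfrak m$ satisfies $f^{p^r}=0$, so $\mathfrak m$ is nilpotent. Since $\mathbb G$ is smooth, $\dim\mathcal O=p^{rd}$.

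Pulling back linear functions along $\ell$ gives a $G$-submodule $U\subseteq\mathfrak m$ that maps isomorphically onto $\mathfrak m/\mathfrak m^2=\mathfrak g^*$. The induced $G$-equivariant algebra map
$$\operatorname{Sym}(U)/(u^{p^r}:u\in U)\longrightarrow\mathcal O$$
is surjective because $\mathfrak m$ is nilpotent. It is bijective because both sides have dimension $p^{rd}$.

Declare the elements of $U$ primitive. This defines a cocommutative Hopf structure on $\mathcal O$, with the same counit, whose structure maps are $G$-equivariant. Thus $\mathcal O=kA$ for a finite group scheme $A$ on which $G$ acts by automorphisms, and as an algebra
$$D=kA\,\#\,kG=k\Sigma,\qquad \Sigma=A\rtimes G.$$
Write $\Delta'$ and $\otimes'$ for the coproduct and tensor product of $k\Sigma$. The coproducts $\Delta$ and $\Delta'$ agree on $kG$ and have the same counit. The trivial module $k$, the ring $H$ and the triangulated category $\operatorname{stab}D$ are therefore the same for both.

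### Step 2. The two products agree on simple modules

Let $S$ be the direct sum of the simple $D$-modules. The ideal $\mathfrak m$ is nilpotent and $G$-stable, so it generates a nilpotent ideal of $D$. Hence $\mathfrak mS=0$.

For $f\in\mathcal O$, the counit axiom shows that both $\Delta f$ and $\Delta'f$ lie in $f\otimes1+\mathcal O\otimes\mathfrak m$. So for any module $M$, the element $f$ acts as $f\otimes 1$ on both $M\otimes S$ and $M\otimes'S$. The two actions of $kG$ also agree. The same argument applies with the factors reversed. We obtain equalities of functors of $M$:
$$M\otimes S=M\otimes'S,\qquad S\otimes M=S\otimes'M.\tag{1}$$

### Step 3. The two products have the same ideals and supports

Let $\odot$ denote either $\otimes$ or $\otimes'$.

*Ideals.* By induction on composition length, a thick subcategory is a $\odot$-ideal if and only if it is closed under $-\odot S$ and $S\odot-$. By (1), this condition is the same for both products.

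*Supports.* The ring $H$ acts on $\operatorname{Ext}^*_D(W,V)$ by
$$\zeta\cdot\xi=(\zeta\odot V)\circ\xi=\pm\,\xi\circ(\zeta\odot W).$$
Let $I_\odot(V)$ be the annihilator of $\operatorname{Ext}^*_D(V,V)$, which is the ideal defining the $\odot$-support of $V$. Let $J_\odot(V)$ be the annihilator of $\operatorname{Ext}^*_D(S,V)$. If $V$ has length $n$, then
$$J_\odot(V)^n\subseteq I_\odot(V)\subseteq J_\odot(V).\tag{2}$$
The right inclusion follows from the first formula for the action. The left one follows from the long exact sequences obtained by applying $\operatorname{Ext}_D^*(-,V)$ to a composition series of $V$.

So the $\odot$-support of $V$ is the zero set of $J_\odot(V)$. By the second formula for the action, $J_\odot(V)$ depends on $\odot$ only through the classes $\zeta\odot S$. These are obtained by applying the exact functor $-\odot S$ to Yoneda extensions. By (1), they are the same for both products.

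Both the thick ideals and the supports of $D$ thus coincide with those of $k\Sigma$. **Part (b) now follows from (G1).**

### Step 4. Products and primes are determined by ideals

We claim that
$$\langle V\odot W\rangle=\langle V\rangle\cap\langle W\rangle.\tag{3}$$
The inclusion $\subseteq$ is clear. For the converse, note that $\odot$ is braided, so the preimage of a thick ideal under tensoring with a fixed object is a thick ideal. Using this once in each variable gives
$$V_1\odot W_1\in\langle V\odot W\rangle\quad\text{for all }V_1\in\langle V\rangle,\ W_1\in\langle W\rangle.$$
Now let $Z\in\langle V\rangle\cap\langle W\rangle$, with $\odot$-dual $Z^*$. Then $Z\odot(Z^*\odot Z)$ lies in $\langle V\odot W\rangle$. Coevaluation and evaluation make $Z$ a summand of this object, which proves (3).

By (b), $\langle V\rangle=\mathcal K_{\operatorname{supp}V}$. So (3) for $\otimes$ reads
$$\mathcal K_{\operatorname{supp}(V\otimes W)}=\mathcal K_{\operatorname{supp}V\cap\operatorname{supp}W}.$$
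Since $\Theta\mapsto\mathcal K_\Theta$ is injective, **part (a) follows.**

Identity (3) also gives $\langle V\otimes W\rangle=\langle V\otimes'W\rangle$, so the two products have the same primes. Once the primes are given, Balmer's ringed space makes no further use of the product. Its basic closed sets are $s(V)=\{\mathcal P:V\notin\mathcal P\}$. Its structure sheaf is the sheafification of
$$\mathcal U\longmapsto\operatorname{End}_{\operatorname{stab}D/\{V\,:\,s(V)\cap\mathcal U=\emptyset\}}(k).$$
Hence the spectra for $\otimes$ and $\otimes'$ are equal as ringed spaces, and **part (c) follows from (G2).** ∎

**Remark on the input.** The paper [FN] states (G1) for all finite group schemes but applies it only to unipotent ones, whereas we apply it to the infinitesimal group scheme $\Sigma$. This difference conceals no work. For infinitesimal $\Gamma$, Rickard's argument [R] derives (G1) in a few lines from the unipotent case and other facts that [FN] uses.

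Indeed, every closed set is the support of a product of Carlson modules. So one must show that $\operatorname{supp}V\subseteq\operatorname{supp}W$ implies $V\in\langle W\rangle$. Rickard's construction gives a module $F$ such that a finite-dimensional $Z$ lies in $\langle W\rangle$ exactly when $F\otimes Z$ is projective. Let $K/k$ be a field extension and $C\cong\mathbb G_{a(n),K}$ a subgroup of $\Gamma_K$. Supports pull back under restriction [SFB], so the unipotent case gives $V_K\in\langle W_K\rangle$ over $C$. Hence $(F\otimes V)_K$ is projective over $C$. Such subgroups detect projectivity [P], so $F\otimes V$ is projective.

## 4. π-points

A *π-point* of a finite group scheme $\Gamma$ is a flat algebra map $\alpha:K[t]/(t^p)\to K\Gamma$, for some extension $K$ of the base field, that factors through the group algebra of an abelian unipotent subgroup of $\Gamma_K$. Let $\mathfrak p_\alpha$ be the ideal of cohomology classes whose restriction along $\alpha$ is nilpotent. We quote the following from [FP, Theorem 3.6] and [BIKP, §1].

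**(G3)** *The ideals $\mathfrak p_\alpha$ are exactly the points of $\operatorname{Proj}H^*(\Gamma,k)$. For finite-dimensional $V$, the module $\alpha^*V_K$ is non-projective if and only if $\mathfrak p_\alpha\in\operatorname{supp}V$. If $\Gamma$ is infinitesimal, every point arises from a π-point that factors through a subgroup isomorphic to some $\mathbb G_{a(n),K}$.*

We recall the definitions of [FN, Appendix A]. For a subgroup $E\cong\mathbb G_{a(s),K}$ of $G_K$, with $s\ge0$, put
$$D_E=\mathcal O_K\,\#\,KE\subseteq D_K.$$
This algebra is local, because its quotient by the nilpotent ideal generated by $\mathfrak m$ is the local algebra $KE$. It is a Hopf subalgebra for both coproducts, so $D_K$ is free over it. For $\Delta'$ it is the group algebra of $A_K\rtimes E$.

A *π-point of $D$* is a map $\alpha:K[t]/(t^p)\to D_E\subseteq D_K$ that is a π-point for *some* cocommutative Hopf structure on the algebra $D_E$. Two π-points are *equivalent* if the same finite-dimensional $D$-modules become projective along them. Let $\Pi(D)$ be the set of equivalence classes. Its topology has as basic closed sets the *π-supports*
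$$\Pi(D)_V=\{[\alpha]:\alpha^*V_K\text{ is not projective}\}.$$

**Theorem B** ([FN, Theorems A.13–A.15]). *The map $[\alpha]\mapsto\mathfrak p_\alpha$ is a homeomorphism $\Pi(D)\to X$ that carries $\Pi(D)_V$ onto $\operatorname{supp}V$. In particular, π-support has the tensor product property.*

*Moreover, let $\gamma:K[t]/(t^p)\to D_K$ be any flat map such that $\gamma^*(V\otimes W)_K$ is projective exactly when $\gamma^*V_K$ or $\gamma^*W_K$ is. Then $\gamma$ is equivalent to a π-point of $D$.*

*Proof.* Let $\alpha$ be a π-point of $D$ through $D_E$. The only simple $D_E$-module is $K$. So the argument of Step 3, with $S=K$, shows that supports of $D_E$-modules are the same for all Hopf structures.

By (G3), choose a π-point $\beta$ of $A_K\rtimes E$ that defines the same prime of $\operatorname{Ext}^*_{D_E}(K,K)$ as $\alpha$. By (G3) again, the same finite-dimensional $D_E$-modules become projective along $\alpha$ and along $\beta$. Now $\beta$ is also a π-point of $\Sigma$, and $\mathfrak p_\alpha=\mathfrak p_\beta$ in $X$. Hence (G3) for $\Sigma$ and Step 3 give
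$$\alpha^*V_K\text{ is not projective}\iff\mathfrak p_\alpha\in\operatorname{supp}V.\tag{4}$$

Next we show that every point of $X$ occurs. The group scheme $A$ is infinitesimal, since $kA$ is primitively generated, and so $\Sigma$ is infinitesimal. By (G3), every point of $X$ is $\mathfrak p_\beta$ for a π-point $\beta$ of $\Sigma$ through a subgroup $C\cong\mathbb G_{a(n),K}$. The image $E$ of $C$ in $G_K$ is a quotient of $\mathbb G_{a(n),K}$, hence isomorphic to some $\mathbb G_{a(s),K}$. Since $C\subseteq A_K\rtimes E$, the map $\beta$ is a π-point of $D$.

The space $X$ is noetherian, because the cohomology ring of a finite group scheme is finitely generated [FS]. Every closed set $Y\subseteq X$ is therefore a support. Indeed, by Theorem A(b), each of its finitely many generic points lies in a support contained in $Y$, and we take the direct sum of the corresponding modules.

In particular, supports distinguish points. By (4), two π-points are equivalent exactly when they define the same point of $X$. The resulting bijection $\Pi(D)\to X$ carries $\Pi(D)_V$ onto $\operatorname{supp}V$, so it is a homeomorphism.

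Finally, the modules that become projective along $\gamma$ form a prime ideal. By Theorem A(c), it equals $\{V:x\notin\operatorname{supp}V\}$ for some $x\in X$. By (4), $\gamma$ is equivalent to any π-point $\alpha$ with $\mathfrak p_\alpha=x$. ∎

**Remark.** In [FN, Theorem A.13], the tensor product property of π-support is stated for every infinitesimal $G$. Our argument covers this too. If $\alpha$ is a π-point through $D_E$, then by definition the local algebra $D_E$ has a cocommutative coproduct. Step 3 and the proof of (a) apply to $D_E$ with $S=K$. No braiding is needed, since every thick subcategory is an ideal. So (a) holds for $D_E$, and (G3) turns it into the tensor product property at $\alpha$.

## 5. Infinite-dimensional modules

Let $\operatorname{Stab}D$ be the stable category of all $D$-modules. A *localizing ideal* is a triangulated subcategory closed under arbitrary direct sums and under tensoring with all modules. In this section only, we use the theorem of Benson, Iyengar, Krause and Pevtsova [BIKP, §§1, 6, 10].

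**(G4)** *Let $M$ be any module over a finite group scheme $\Gamma$. Whether $M$ becomes projective along a π-point $\beta$ depends only on $\mathfrak p_\beta$. Let $\operatorname{Supp}M$ be the set of points at which it does not. Then $Y\mapsto\{M:\operatorname{Supp}M\subseteq Y\}$ is a bijection from the subsets of $\operatorname{Proj}H^*(\Gamma,k)$ to the localizing ideals of the stable category of all $\Gamma$-modules.*

For a $D$-module $M$, define $\operatorname{Supp}M\subseteq X$ by regarding $M$ as a $\Sigma$-module.

**Theorem C.** *Let $M$ and $N$ be arbitrary $D$-modules.*

1. *The map $Y\mapsto\{M:\operatorname{Supp}M\subseteq Y\}$ is a bijection from the subsets of $X$ to the localizing ideals of $(\operatorname{Stab}D,\otimes)$.*
2. *We have $\operatorname{Supp}(M\otimes N)=\operatorname{Supp}M\cap\operatorname{Supp}N$.*
3. *For every π-point $\alpha$ of $D$, the module $\alpha^*M_K$ is non-projective if and only if $\mathfrak p_\alpha\in\operatorname{Supp}M$.*

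*Consequently $\Pi(D)_M$ is well defined for all $M$, and $\Pi(D)_{M\otimes N}=\Pi(D)_M\cap\Pi(D)_N$.*

*Proof.* **Part 1.** The radical filtration of any module is finite, and its layers are direct sums of simple modules. So a localizing subcategory is an ideal exactly when it is closed under tensoring with $S$. Now apply identity (1) and (G4).

**Part 2.** By part 1, the localizing ideal $\operatorname{Loc}(M)$ generated by $M$ consists of the modules supported in $\operatorname{Supp}M$. This gives the inclusion $\subseteq$.

By part 1 we can also choose, for each $x\in X$, a module $M_x$ with support $\{x\}$. Together these generate $\operatorname{Stab}D$ as a localizing ideal. For $y\ne x$, the product $M_x\otimes M_y$ has empty support, so it is zero in $\operatorname{Stab}D$. If $M_x\otimes M_x$ were also zero, then $M_x\otimes-$ would kill every object, including $k$, which is false. So $\operatorname{Supp}(M_x\otimes M_x)=\{x\}$.

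Now let $x\in\operatorname{Supp}M\cap\operatorname{Supp}N$. Then $M_x$ lies in both $\operatorname{Loc}(M)$ and $\operatorname{Loc}(N)$. As in Step 4, it follows that $M_x\otimes M_x\in\operatorname{Loc}(M\otimes N)$. Hence $x\in\operatorname{Supp}(M\otimes N)$.

**Part 3.** The modules that become projective along $\alpha$ form a localizing subcategory $\mathcal L$, and $k\notin\mathcal L$. The map $\alpha$ factors through a local Hopf subalgebra $D_E$. Over $D_E$, the module $(M\otimes S)_K$ has a finite filtration with layers $M_K$. So $\mathcal L$ is an ideal, and it corresponds to a proper subset $Y\subsetneq X$. It suffices to show that $Y$ contains every point $x\neq\mathfrak p_\alpha$.

Choose a class $\zeta\in H^n$, with $n>0$, that lies in exactly one of the primes $x$ and $\mathfrak p_\alpha$. Regard it as a stable map $k\to\Omega^{-n}k$, and put
$$Q=\operatorname{cone}(\zeta),\qquad T=\operatorname{hocolim}\bigl(k\xrightarrow{\zeta}\Omega^{-n}k\xrightarrow{\zeta}\Omega^{-2n}k\to\cdots\bigr).$$
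Let $\gamma$ be a π-point of $D$ or of $\Sigma$. A homogeneous cohomology class of $K[t]/(t^p)$ is either nilpotent or a stable isomorphism. So there are two cases:

- If $\zeta\in\mathfrak p_\gamma$, then $T$ becomes projective along $\gamma$ and $Q$ does not.
- If $\zeta\notin\mathfrak p_\gamma$, then $Q$ becomes projective along $\gamma$ and $T$ does not.

Apply this to $\alpha$ and to a π-point of $\Sigma$ defining $x$. We find that one of $Q$ and $T$ lies in $\mathcal L$ and has $x$ in its support. Hence $x\in Y$. ∎
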